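\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{On the Structure of Hopf Algebras with Decomposable Heart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
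Let $H$ be a finite dimensional Hopf algebra, in any characteristic, whose squared antipode is inner. We prove that the principal block of $H$ is special biserial of infinite representation type if and only if the heart of the projective cover of the trivial module is decomposable. This follows from a criterion for self-injective algebras which involves only one cohomology class of degree two and one simple module.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic. Algebras and modules are finite dimensional, and modules are left modules. The \emph{heart} of an indecomposable projective module $P$ is $\rad P/\soc P$.

Drozd's theorem \cite{Drozd} divides the algebras of infinite representation type into tame and wild ones, and one would like to know the structure of the Hopf algebras on the tame side. Answers are available for several classes. Tame blocks of finite groups were described by Erdmann \cite{Er}. Cocommutative Hopf algebras with tame principal block were determined, in odd characteristic, by Farnsteiner and his coauthors, see \cite{FS}\cite{Far}. Huang and Liu \cite{HL}, continuing \cite{L1}, classified the radically graded basic Hopf algebras of tame type in characteristic $0$. They showed that all of them are bosonizations of the algebras
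$$k\langle x,y\rangle/(x^{2},\;y^{2},\;(xy)^{m}-a(yx)^{m}).$$
Liu \cite{L2} later removed the grading, and Yu and Liu \cite{YL} studied the corresponding question under the dual Chevalley property.

The algebras of Huang and Liu are special biserial. So are the principal blocks of finite groups with dihedral Sylow $2$-subgroups, of the small quantum group $\mathbf{u}_{q}(\mathfrak{sl}_{2})$, and of the Drinfeld doubles considered in \cite{EGST}. For a special biserial algebra all indecomposable modules can be listed \cite{WW}\cite{BR}. In each of these cases, however, the relations were found by a separate computation, using information that a general Hopf algebra does not provide: defect groups, a presentation, or a radical which is a Hopf ideal. This suggests the following problem.

\begin{problem}
Decide, without a presentation and without any assumption on the radical, when the principal block of a Hopf algebra is special biserial.
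\end{problem}

We solve this problem in the representation-infinite case for all Hopf algebras $H$ whose squared antipode is an inner automorphism. This class contains the cocommutative, the quasitriangular and the pivotal Hopf algebras. Theorem 5.4 says that the following conditions are equivalent.

\smallskip
(1) The principal block of $H$ is special biserial and of infinite representation type. In particular it is tame.

(2) The heart of the projective cover of the trivial module is decomposable.

(3) The Carlson module of some non-zero class of degree two is decomposable.
\smallskip

\noindent Thus one direct sum decomposition, inside one projective module, controls the shape of the quiver and of the relations at every vertex of the block. We do not assume that $H$ is basic or graded, that it is tame, or that its cohomology is finitely generated. If $H$ is also unimodular, the block is a Brauer graph algebra. When the cohomology is finitely generated, this conclusion already follows if one class in $H^{2}(H,k)$ has a disconnected zero locus (Corollary 5.6).

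The main step has nothing to do with Hopf algebras. In the symmetric case it reads as follows (Theorem 4.6 and Corollary 4.7). \emph{Let $A$ be a connected symmetric algebra and $\theta\in\HH^{2}(A)$. Suppose that for one simple module $S$ the induced class $\theta_{S}\colon\Omega^{2}S\to S$ has non-zero square and decomposable kernel. Then $A$ is a Brauer graph algebra.}

The closest earlier result is due to Webb \cite{We}. He proved that for a finite group, condition (2) holds exactly when the characteristic is $2$ and the Sylow $2$-subgroups are dihedral. The structure of the block then comes from \cite{Er} and \cite{Ei}. Our Theorem 5.4 passes directly from (2) to the structure, and so needs no analogue of a Sylow subgroup. K\"ulshammer \cite{Ku} showed that a connected self-injective algebra with an Auslander--Reiten component of Kronecker type is special biserial. Pogorza{\l}y \cite{Po} studied how the biserial structure can be recovered from the stable category. We do not obtain a classification of all tame Hopf algebras: there are tame ones with indecomposable heart, and they are not treated here (see Remark 5.7).

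The idea of the proof is as follows. A decomposition of the heart gives a class $\theta$ of degree two whose cone on the trivial module has two summands. Through the tensor product, $\theta$ acts on all modules. We show that it acts almost trivially on the two summands. By Auslander--Reiten duality any two local submodules of such a summand are then comparable up to an automorphism, which forces the summand to be uniserial. The same properties pass to the neighboring simple modules, and so spread through the block. Two ingredients are borrowed. Tensoring the almost split sequence of the trivial module goes back to Auslander and Carlson \cite{AC} and to Benson and Carlson \cite{BC}. The comparison of maps into the cokernel of an irreducible map goes back to Auslander and Reiten, see \cite[Section V.5]{ARS} and \cite{Kr}.

Section 2 collects what we need about the stable category. Section 3 studies the cone of $\theta$ on a module with trivial stable endomorphism ring. The theorem for self-injective algebras is proved in Section 4, and Hopf algebras are treated in the last section.

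\section{Preliminaries}

Let $A$ be a self-injective algebra and $\T$ its stable module category. It is triangulated with suspension $[1]=\Omega^{-1}$. We write $(X,Y)$ for the space of morphisms in $\T$, and represent objects of $\T$ by modules without projective summands. A non-zero monomorphism or epimorphism between such modules is non-zero in $\T$. A morphism is \emph{radical} if none of its components between indecomposable summands is invertible. Signs arising from the rotation of triangles play no role below and are suppressed.

Let $\nu$ be the Nakayama functor and $\tau=\Omega^{2}\nu$ the Auslander--Reiten translation. The objects $\tau^{i}X[j]$ with $i,j\in\mathbb{Z}$ are called the \emph{shifts} of $X$. An object $M$ is a \emph{brick} if $(M,M)=k$. Every shift of a non-projective simple module is a brick.

We recall Auslander--Reiten duality (see \cite{ARS}\cite{Ha}\cite{RV}). There are linear forms $\tr\colon(X,\tau X[1])\to k$ such that the pairings
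$$(X,Y)\times(Y,\tau X[1])\longrightarrow k,\qquad (f,g)\longmapsto \tr(gf),$$
are non-degenerate and satisfy
\begin{equation}
\tr(gf)=\tr(\tau f[1]\circ g). \tag{2.1}
\end{equation}
Let $X$ be indecomposable. The maps $x\colon X\to\tau X[1]$ with $\tr(xe)=0$ for all radical $e\in(X,X)$ are the scalar multiples of a map $h_{X}\neq0$, and $h_X$ defines the almost split triangle
$$\tau X\longrightarrow E(X)\longrightarrow X\xrightarrow{\;h_{X}\;}\tau X[1].$$
We have $h_{X}f=0$ unless $f$ is a split epimorphism, and $gh_{X}=0$ unless $g$ is a split monomorphism. Conversely, let $x\colon X\to Z$ be a non-zero map between indecomposables such that $xf=0$ whenever $f$ is not a split epimorphism. Then $x$ is $h_{X}$ followed by an isomorphism.

Let $P$ be an indecomposable projective module which is not simple. Then $M=P/\soc P$ is a brick, with
\begin{equation}
\tau M=\rad P,\qquad \tau M[1]=P/\rad P. \tag{2.2}
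\end{equation}
Moreover $E(M)$ is the heart $\rad M$ of $P$, and $E(M)\to M$ is the inclusion.

\begin{lemma}
\emph{(1)} Consider a triangle
$$X\longrightarrow M\xrightarrow{(\pi_{1},\pi_{2})^{t}}C_{1}\oplus C_{2}\xrightarrow{(\partial_{1},\partial_{2})}X[1],$$
and let $M_{a}\to M$ be the fibre of $\pi_{a}$ for $a=1,2$. Then there are triangles
$$X\to M_{1}\oplus M_{2}\to M\xrightarrow{\partial_{1}\pi_{1}}X[1],\qquad
X\to M_{1}\to C_{2}\xrightarrow{\partial_{2}}X[1].$$

\emph{(2)} Let $X\xrightarrow{(\alpha_{1},\alpha_{2})^{t}}M_{1}\oplus M_{2}\xrightarrow{(\beta_{1},\beta_{2})}M\to X[1]$ be a triangle. Then the cone of $\beta_{1}\alpha_{1}$ is the direct sum of the cones of $\alpha_{1}$ and $\alpha_{2}$.
\end{lemma}

\begin{proof}
After adding projective summands, both situations take the same form: $M$ is a module with submodules $M_{1},M_{2}$ such that $M_{1}+M_{2}=M$ and $M_{1}\cap M_{2}=X$. For (1), represent $(\pi_{1},\pi_{2})^{t}$ by a surjection and put $M_{a}=\ker\pi_{a}$. For (2), represent $\alpha_{1}$ and $\alpha_{2}$ by injections and form the pushout.

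Now $M/X=M_{1}/X\oplus M_{2}/X$, which proves (2). In (1) we have $M_{1}/X=C_{2}$ and $M_{2}/X=C_{1}$. The sequence $0\to X\to M_{1}\oplus M_{2}\to M\to0$ is the pullback of $0\to X\to M_{2}\to C_{1}\to0$ along $\pi_{1}$. This gives both triangles.
\end{proof}

By an \emph{operator of degree two} we mean a natural transformation $\theta\colon\tau\to\mathrm{id}$ on $\T$ with the following two properties.

(i) There are an additive functor $N$ and natural transformations $\pi,\partial$ such that
$$\tau X\xrightarrow{\;\theta_{X}\;}X\xrightarrow{\;\pi_{X}\;}NX\xrightarrow{\;\partial_{X}\;}\tau X[1]$$
is a triangle for every $X$.

(ii) The maps $\theta_{X[1]}$ and $\theta_{\tau X}$ are non-zero scalar multiples of $\theta_{X}[1]$ and $\tau\theta_{X}$ respectively.

\noindent By (ii), $N$ takes a shift of $X$ to the corresponding shift of $NX$. An operator of degree two restricts to each block of $A$.

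\begin{example}
Let $A$ be symmetric, so that $\tau=\Omega^{2}$. A class $\theta\in\HH^{2}(A)$ is represented by an exact sequence of bimodules $0\to A\to N\to\Omega_{A^{e}}A\to0$ whose terms are projective on either side. Tensoring with modules gives (i). Property (ii) holds because Hochschild classes commute with $\Omega$ up to sign.
\end{example}

Finally, an algebra is \emph{special biserial} if it is Morita equivalent to some $kQ/I$, with $I$ admissible, such that:

(SB1) at most two arrows start, and at most two arrows end, at each vertex;

(SB2) for each arrow $\alpha$ there is at most one arrow $\beta$ with $\beta\alpha\notin I$, and at most one arrow $\gamma$ with $\alpha\gamma\notin I$.

\noindent Such an algebra is tame or of finite type, and its indecomposable modules are string modules, band modules or projective-injective \cite{WW}\cite{BR}. The symmetric special biserial algebras are exactly the Brauer graph algebras \cite{Sch}.

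\section{Some Almost Split Triangles}

In this section and the next, $\theta$ is a fixed operator of degree two on $\T$. We call a brick $M$ a \emph{fork} if $\theta_{M}\neq0$ and $NM$ is decomposable. The indecomposable summands of $NM$ are its \emph{ends}. A fork is \emph{regular} if $\theta_{M}\circ\tau\theta_{M}\neq0$. Shifts of forks are forks, and their ends are shifted accordingly.

\begin{lemma}
Let $M$ be a fork.

\emph{(1)} $NM=C_{1}\oplus C_{2}$, where $C_{1}$ and $C_{2}$ are indecomposable and not isomorphic. If $\pi_{a},\partial_{a}$ denote the components of $\pi_{M},\partial_{M}$, then $(M,C_{a})=k\pi_{a}$ and $\partial_{a}\pi_{a}\neq0$.

\emph{(2)} $u\pi_{a}=0$ for every radical map $u\colon C_{a}\to C_{b}$.

\emph{(3)} $E(M)=M_{1}\oplus M_{2}$, where $M_{a}\to M$ is the fibre of $\pi_{a}$, and $M_{a}\neq0$.
\end{lemma}

\begin{proof}
We first note that no split epimorphism $v\colon NM\to C$ with $C\neq0$ satisfies $v\pi_{M}=0$. Otherwise $v$ factors through $\partial_{M}$. Since $\tau M[1]$ is indecomposable, $\partial_{M}$ is then a split epimorphism, and $\theta_{M}=0$.

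In particular, $\pi_{M}$ has a non-zero component in every summand of $NM$. The sequence
\begin{equation}
(M,M)\longrightarrow(M,NM)\longrightarrow(M,\tau M[1]) \tag{3.1}
\end{equation}
is exact, and its outer terms are one-dimensional. So $NM$ has exactly two indecomposable summands, and $(M,C_{a})=k\pi_{a}$. The elements $(\pi_{1},0)$ and $(0,\pi_{2})$ are not multiples of $\pi_{M}$, so $\partial_{a}\pi_{a}\neq0$.

Let $u\colon C_{1}\to C_{2}$ be any map and write $u\pi_{1}=c\pi_{2}$ with $c\in k$. Then $(u,-c)\colon NM\to C_{2}$ vanishes on $\pi_{M}$. It is therefore not a split epimorphism, so $c=0$ and $u$ is not invertible. The same holds with $1$ and $2$ interchanged. A radical endomorphism of $C_{a}$ is nilpotent, so it acts as zero on the line $k\pi_{a}$. This proves (1) and (2).

Since $\partial_{1}\pi_{1}$ is a non-zero multiple of $h_{M}$, Lemma 2.1 gives $E(M)=M_{1}\oplus M_{2}$. If $M_{a}=0$, then $\pi_{a}$ is invertible and $\theta_{M}=0$, which is excluded.
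\end{proof}

\begin{lemma}
For a fork $M$, the map $\tau\pi_{b}[1]\circ\partial_{a}\colon C_{a}\to\tau C_{b}[1]$ is a non-zero multiple of $h_{C_{a}}$ if $a=b$, and is zero if $a\neq b$.
\end{lemma}

\begin{proof}
By (2.1), its pairing with $u\colon C_{b}\to C_{a}$ is $\tr(\partial_{a}u\pi_{b})$. By Lemma 3.1 this is zero when $u$ is radical, and non-zero when $a=b$ and $u=1$. If $a\neq b$, every $u$ is radical.
\end{proof}

We call an indecomposable object $C$ \emph{flat} if $\varphi\theta_{Y}=0$ for every map $\varphi\colon Y\to C$ which is not a split epimorphism. Since $\varphi\theta_{Y}=\theta_{C}\circ\tau\varphi$, this means that $\theta_{C}$ is either zero or $h_{\tau C}$ followed by an isomorphism. Shifts of flat objects are flat.

\begin{lemma}
Let $C$ be flat and $Y$ indecomposable. Every non-invertible map $\varphi\colon Y\to C$ factors through $\pi_{Y}$, and every non-invertible map $\psi\colon C\to\tau Y[1]$ factors through $\partial_{Y}$.
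\end{lemma}

\begin{proof}
The first assertion restates $\varphi\theta_{Y}=0$. For the second, write $\psi=\tau\psi_{0}$ with $\psi_{0}\colon\tau^{-1}C\to Y[1]$. By naturality, $\theta_{Y[1]}\psi=\psi_{0}\theta_{\tau^{-1}C}$. This is zero, because $\tau^{-1}C$ is flat and $\psi_{0}$ is not a split monomorphism. Hence $\theta_{Y}[1]\circ\psi=0$.
\end{proof}

The next result is the point where the naturality of $\theta$ is used most strongly.

\begin{proposition}
Let $M$ be a fork.

\emph{(1)} If $M$ is regular, then both its ends are flat.

\emph{(2)} If $M$ is not regular, then its ends can be numbered so that $E(C_{1})\cong M$ and $C_{2}\cong\tau^{2}C_{1}[1]$.

\noindent In either case, if one end is flat then so is the other.
\end{proposition}

\begin{proof}
(1) Let $C=C_{a}$. Put
$$t=\tau\theta_{M}[1]\colon\ \tau^{2}M[1]\longrightarrow\tau M[1].$$
This map is the fibre of $\tau\pi_{M}[1]$. If $\varphi\colon Y\to C$ is not a split epimorphism, then $\tau\pi_{M}[1]\circ\partial_{a}\varphi=0$ by Lemma 3.2. So
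\begin{equation}
\partial_{a}\varphi=t\,x\quad\text{for some }x\colon Y\to\tau^{2}M[1]. \tag{3.2}
\end{equation}
We also have $\theta_{M}[1]\circ\partial_{a}=0$, while $\theta_{M}[1]\circ t\neq0$ by regularity.

By naturality, $\theta_{C}\circ\tau\pi_{a}=\pi_{a}\theta_{M}=0$. So the map $\tau NM\to C$ which is $\theta_{C}$ on $\tau C$ and zero on the other summand vanishes on $\tau\pi_{M}$. It therefore factors through $\tau\partial_{M}$, and
$$\theta_{C}=w\circ\tau\partial_{a}\quad\text{for some }w\colon\tau^{2}M[1]\to C.$$
We claim that $w\circ\tau t=0$. By (ii), $\theta_{\tau^{2}M[1]}=c\,\tau t$ for a scalar $c\neq0$. Naturality gives
\begin{equation}
c\,w\circ\tau t=\theta_{C}\circ\tau w=w\circ\tau(\partial_{a}w). \tag{3.3}
\end{equation}
If $w$ were invertible, then $ct=\partial_{a}w$ by (3.3), so that $\theta_{M}[1]\circ t=0$. Hence $w$ is not invertible, and (3.2) gives $\partial_{a}w=tx$. Here $x$ is an endomorphism of the brick $\tau^{2}M[1]$, so it is a scalar. Composing with $\theta_{M}[1]$ shows that $x=0$. The claim now follows from (3.3).

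For any $\varphi$ as in (3.2) we conclude that
$$\varphi\theta_{Y}=\theta_{C}\circ\tau\varphi=w\circ\tau(\partial_{a}\varphi)=w\circ\tau t\circ\tau x=0.$$
Thus $C$ is flat.

(2) The cone of the zero map $\theta_{M}\circ\tau\theta_{M}$ is $M\oplus\tau^{2}M[1]$. The octahedral axiom gives a triangle
$$\tau NM\longrightarrow M\oplus\tau^{2}M[1]\longrightarrow NM\xrightarrow{\tau\pi_{M}[1]\circ\partial_{M}}\tau NM[1].$$
By Lemma 3.2 its middle term is isomorphic to $E(C_{1})\oplus E(C_{2})$. The map $\pi_{a}$ is non-zero and not invertible, so $h_{C_{a}}\pi_{a}=0$ shows that $h_{C_{a}}$ is not invertible. Hence $E(C_{a})\neq0$, and we may assume that
$$E(C_{1})\cong M,\qquad E(C_{2})\cong\tau^{2}M[1].$$
Since $(M,C_{1})=k\pi_{1}$, the almost split triangle ending in $C_{1}$ shows that $M_{1}\cong\tau C_{1}$. By duality $(C_{2},\tau M[1])=k\partial_{2}$, so the almost split triangle starting in $C_{2}$ shows that the cone of $\partial_{2}$ is $\tau^{-1}C_{2}$. By Lemma 2.1 this cone is also $M_{1}[1]$. Therefore $C_{2}\cong\tau^{2}C_{1}[1]$.
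\end{proof}

\section{Structure--Self-injective Case}

Let $\C$ be the class of all flat ends of forks. It is closed under shifts. We show that its members are uniserial and that the projective modules are built from them.

\subsection{Maps to a flat end}

In the next two lemmas $M$ is a fork and $C=C_{1}$ is a flat end of $M$.

\begin{lemma}
Let $Y$ be indecomposable and $\varphi\colon Y\to C$.

\emph{(1)} Suppose that $\varphi$ factors through $\pi_{1}$, and that $\psi\colon C\to\tau Y[1]$ is a non-invertible map with $\tr(\psi\varphi)\neq0$. Then $\varphi=\widetilde{\varphi}\,\pi_{Y}$ and $\psi=\partial_{Y}\widetilde{\psi}$ for maps $\widetilde{\varphi},\widetilde{\psi}$ such that $\widetilde{\varphi}\widetilde{\psi}$ is an automorphism of $C$.

\emph{(2)} Suppose that $\varphi\neq0$ and that $C$ is isomorphic neither to $Y$ nor to $\tau Y[1]$. Then $\varphi=\widetilde{\varphi}\,\pi_{Y}$ for a split epimorphism $\widetilde{\varphi}\colon NY\to C$.
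\end{lemma}

\begin{proof}
(1) Write $\varphi=\pi_{1}f$, and let $\widetilde{\varphi}$ be the component of $Nf\colon NY\to NM$ in $C$. Then $\widetilde{\varphi}\,\pi_{Y}=\varphi$ by naturality of $\pi$. By Lemma 3.3, $\psi=\partial_{Y}\widetilde{\psi}$ for some $\widetilde{\psi}$. Using (2.1) and the naturality of $\partial$, we get
$$0\neq\tr(\psi\pi_{1}f)=\tr(\tau f[1]\circ\partial_{Y}\widetilde{\psi}\,\pi_{1})=\tr(\partial_{M}\circ Nf\circ\widetilde{\psi}\,\pi_{1}).$$
By Lemma 3.1(2), the map $Nf\circ\widetilde{\psi}\colon C\to NM$ is not radical. As $C_{2}\not\cong C$, its component $\widetilde{\varphi}\widetilde{\psi}$ is invertible.

(2) If $\varphi$ factors through $\pi_{1}$, choose $\psi$ with $\tr(\psi\varphi)\neq0$ and apply (1). Otherwise $(\varphi,0)^{t}\colon Y\to NM$ does not factor through $\pi_{M}$, so $\partial_{1}\varphi\neq0$. By duality there is a map $y\colon M\to Y$ with $\partial_{1}\varphi y\neq0$. By Lemma 3.3, $\varphi=\widetilde{\varphi}\,\pi_{Y}$ for some $\widetilde{\varphi}$. Then
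$$\widetilde{\varphi}\circ Ny\circ\pi_{M}=\varphi y\neq0.$$
By Lemma 3.1(2), $\widetilde{\varphi}\circ Ny$ is not radical. So $\widetilde{\varphi}$ is a split epimorphism.
\end{proof}

\begin{lemma}
Let $\varphi\colon Y\to C$ and $\varphi'\colon Y'\to C$ be maps in $\T$. Assume that $Y$ is indecomposable, that $\varphi$ factors through $\pi_{1}$, and that $\varphi'\neq0$. Then either $\varphi$ factors through $\varphi'$, or $u\varphi'$ factors through $\varphi$ for some automorphism $u$ of $C$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ does not lie in the subspace $\varphi'\circ(Y,Y')$ of $(Y,C)$. By duality there is a map $\psi\colon C\to\tau Y[1]$ with $\tr(\psi\varphi)\neq0$ and $\tr(\psi\varphi'g)=0$ for all $g\colon Y\to Y'$. The second condition means that $\psi\varphi'=0$. In particular $\psi$ is not invertible.

Take $\widetilde{\varphi}$ and $\widetilde{\psi}$ as in Lemma 4.1(1). Since $\partial_{Y}\widetilde{\psi}\varphi'=0$, we have $\widetilde{\psi}\varphi'=\pi_{Y}g'$ for some $g'\colon Y'\to Y$. Thus $\varphi g'=(\widetilde{\varphi}\widetilde{\psi})\varphi'$, and $u=\widetilde{\varphi}\widetilde{\psi}$ is as required.
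\end{proof}

\begin{proposition}
Let $P$ be an indecomposable projective module such that $M=P/\soc P$ is a fork with flat ends. Then $\rad M=U_{1}\oplus U_{2}$ with $U_{a}\neq0$ and $C_{a}\cong M/U_{a}$, and the modules $C_{a}$ are uniserial.
\end{proposition}

\begin{proof}
By Lemma 3.1(3) and the uniqueness of almost split triangles, $\rad M=U_{1}\oplus U_{2}$ in such a way that the inclusion $U_{a}\to M$ is the fibre of $\pi_{a}$. So we may take $C_{a}=M/U_{a}$, with $\pi_{a}$ the projection. By symmetry it is enough to consider $C=C_{1}$. This module has simple top, and $\pi_{1}$ maps $U_{2}$ isomorphically onto $\rad C$. Hence the inclusion of any submodule of $\rad C$ factors through $\pi_{1}$.

Claim: if $Y$ and $Y'$ are local submodules of $\rad C$, then some automorphism of $C$ maps one of them into the other.

The inclusions $\varphi,\varphi'$ of $Y,Y'$ are non-zero in $\T$. By Lemma 4.2, after interchanging $Y$ and $Y'$ if necessary, there are an automorphism $u$ of $C$ and a homomorphism $g\colon Y'\to Y$ such that $\varphi g-u\varphi'$ factors through an injective module. This difference therefore extends along $\varphi'$ to an endomorphism $p$ of $C$ which factors through an injective module. As $C$ is indecomposable and not injective, $p$ lies in the radical $J$ of $\End_{A}(C)$. So $u+p$ is an automorphism, and $(u+p)\varphi'=\varphi g$. This proves the claim.

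Now suppose that $C$ is not uniserial. Then $Z=\rad^{i}C$ has a top of length at least two for some $i\geq1$. Since $J$ is nilpotent, $\rad Z+JZ$ is contained in a maximal submodule $Z_{1}$ of $Z$. Both $Z_{1}$ and $\rad Z$ are stable under $\End_{A}(C)=k\oplus J$, and $Z_{1}\neq\rad Z$. Choose local submodules $Y\subseteq Z$ and $Y'\subseteq Z_{1}$ with $Y\not\subseteq Z_{1}$ and $Y'\not\subseteq\rad Z$.

No automorphism maps $Y$ into $Y'$, because $Z_{1}$ is stable. Suppose that an automorphism $u$ maps $Y'$ into $Y$. Then $uY'$ is not contained in $\rad Y\subseteq\rad Z$, so $uY'=Y$. This contradicts $uY'\subseteq Z_{1}$. Hence the claim fails for $Y$ and $Y'$, and $C$ must be uniserial.
\end{proof}

\subsection{The projective modules}

The following proposition produces new forks from old ones.

\begin{proposition}
Let $C\in\C$ be a module which is not simple. Let $S$ be a simple quotient of $C$, with projective cover $P$, and put $M=P/\soc P$. Then either $C\cong M$, or $M$ is a fork with flat ends and $C$ is one of them.
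\end{proposition}

\begin{proof}
Assume that $C\not\cong M$. By (2.2) we also have $C\not\cong\tau M[1]$. Lift $P\to S$ to a map $P\to C$. It vanishes on $\soc P$, since $C$ has no projective summand. The induced map $M\to C$ is non-zero in $\T$, because its composite with $C\to S$ is surjective. Lemma 4.1(2) now shows that $C$ is a summand of $NM$. In particular $\theta_{M}$ is not invertible. It is not zero either, since otherwise $NM\cong M\oplus\tau M[1]$.

Suppose that $NM\cong C$. As $\theta_{M}$ is not invertible, we have $\pi_{M}\neq0$ and $\theta_{M}[1]\circ h_{M}=0$. So the first map in (3.1) is injective, the second is surjective, and $\dim(M,C)=2$. On the other hand, by Lemma 4.1(2) every non-zero map $M\to C$ is $\pi_{M}$ followed by an isomorphism. Thus $(M,C)$ is a simple module over the local algebra $(C,C)$, and has dimension one. This is a contradiction.

Hence $M$ is a fork with the flat end $C$. Its other end is flat by Proposition 3.4.
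\end{proof}

\begin{lemma}
Every module in $\C$ is uniserial.
\end{lemma}

\begin{proof}
We show by induction on $j$ that $\rad^{j}C$ is zero or has simple top, for all $C\in\C$. By Propositions 4.3 and 4.4 only the case $C\cong P/\soc P$ needs attention, and there $j=0$ is clear. By (2.2), $\rad P=\tau C$ belongs to $\C$. For $j\geq1$ the module $\rad^{j}C$ is a quotient of $\rad^{j-1}(\rad P)$, so the induction hypothesis applies.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}
Let $A$ be a connected self-injective algebra. If some operator of degree two on its stable category has a regular fork, then $A$ is special biserial.
\end{theorem}

\begin{proof}
We may assume that $A$ is basic. Let $P_{i}=Ae_{i}$ be the indecomposable projective modules and $S_{i}$ their tops. No $P_{i}$ has length two. Indeed, $A$ would then be a Nakayama algebra with radical square zero, and $E(X)=0$ for all $X$, contrary to Lemma 3.1(3). By Proposition 3.4 the class $\C$ is not empty.

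Call a vertex $i$ \emph{good} if $S_{i}$ is a quotient of a module in $\C$. By (2.2), $S_{i}\in\C$ if and only if $P_{i}/\soc P_{i}\in\C$. So by Proposition 4.4 a good vertex is of one of the following two types.

(a) $P_{i}/\soc P_{i}\in\C$. Then $P_{i}$ is uniserial by Lemma 4.5, and $\rad P_{i}\in\C$. We call $\rad P_{i}$ the \emph{arm} of $P_{i}$.

(b) $P_{i}/\soc P_{i}$ is a fork with flat ends $C_{1},C_{2}$. Fix $U_{1},U_{2}$ as in Proposition 4.3, and let $V_{a}$ be the preimage of $U_{a}$ in $P_{i}$. Then $C_{a}\cong P_{i}/V_{a}$, so $V_{a}\cong\Omega C_{a}$ belongs to $\C$. We call $V_{1}$ and $V_{2}$ the \emph{arms} of $P_{i}$.

The two types exclude each other. In both, the arms are uniserial and not simple, and the top of $\rad P_{i}$ is the direct sum of the tops of the arms. Hence every successor of a good vertex in the quiver of $A$ is good.

It follows that the projective modules at good vertices have only good composition factors. In particular the Nakayama permutation preserves the set of good vertices, so the same is true of the injective modules at good vertices. The good vertices therefore form a union of blocks. Since $A$ is connected, all vertices are good.

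The arms are pairwise non-isomorphic. Arms of different projective modules have different socles, and in type (b) we have $V_{1}\not\cong V_{2}$ because $C_{1}\not\cong C_{2}$.

We now choose the arrows. Let $V$ be an arm of $P_{i}$, with top $S_{j}$. Proposition 4.4 applies to $V$. If $j$ has type (a), then $V\cong P_{j}/\soc P_{j}$. If $j$ has type (b), then $V\cong P_{j}/V'$ for an arm $V'$ of $P_{j}$. Choose a surjection $P_{j}\to V$ whose kernel is exactly $\soc P_{j}$, respectively $V'$, and let $\alpha_{V}\in e_{j}Ae_{i}$ be the image of $e_{j}$. The surjection is right multiplication by $\alpha_{V}$. The elements $\alpha_{V}$ give a basis of $\rad A/\rad^{2}A$, so they define a presentation $A\cong kQ/I$ with $I$ admissible. In this presentation $\alpha_{V}$ is an arrow from $i$ to $j$.

Consider a vertex $j$. If it has type (a), one arrow starts at $j$. At most one arrow ends there, since there is at most one arm isomorphic to $P_{j}/\soc P_{j}$.

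If it has type (b), with arms $V_{1},V_{2}$, then two arrows $\beta_{1}\in V_{1}$ and $\beta_{2}\in V_{2}$ start at $j$. For each $a$ there is at most one arm $V$ isomorphic to $P_{j}/V_{a}$, and the corresponding arrow satisfies $\beta_{a}\alpha_{V}=0$. Every arrow ending at $j$ arises in this way. So at most two arrows end at $j$. Each of them is annihilated by one of the $\beta_{a}$, and if there are two, then each $\beta_{a}$ annihilates one of them. This proves (SB1) and (SB2).
\end{proof}

\begin{corollary}
Let $A$ be a connected symmetric algebra and $\theta\in\HH^{2}(A)$. Suppose that there is a simple module $S$ such that $\theta_{S}^{2}\neq0$ in $\Ext^{4}_{A}(S,S)$, and such that the kernel of the map $\Omega^{2}S\to S$ representing $\theta_{S}$ is decomposable. Then $A$ is a Brauer graph algebra.
\end{corollary}

\begin{proof}
The kernel has no projective summand and is isomorphic to $NS[-1]$ in $\T$. So $S$ is a regular fork for the operator of Example 2.1.
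\end{proof}

\section{Structure--Hopf Case}

From now on $H$ is a non-semisimple Hopf algebra whose squared antipode is inner, say equal to conjugation by $u\in H$. Let $\T$ be its stable category, $k$ the trivial module, and $B$ the \emph{principal block}, that is, the block containing $k$. We use the duality maps $\ev_{X}\colon X^{*}\otimes X\to k$ and $\coev_{X}\colon k\to X\otimes X^{*}$. The action of $u$ is a natural isomorphism $X\to X^{**}$.

The Nakayama automorphism of $H$ is the composite of an even power of the antipode and a winding automorphism by a character \cite[Lemma 1.5]{FMS}. So $\chi=\nu k$ is one-dimensional and $\nu X\cong X\otimes\chi$ naturally. Put
$$L=\tau k=\Omega^{2}\chi.$$
This is an invertible object of $\T$, and we identify $\tau$ with $-\otimes L$. We have $(L,k)=\Ext^{2}_{H}(\chi,k)$. For $0\neq\theta\in(L,k)$, the \emph{Carlson module} $L_{\theta}$ is the kernel of $\theta\colon L\to k$. It has no projective summand.

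\begin{lemma}
For every $\theta\in(L,k)$, the maps $\theta_{X}=X\otimes\theta$ form an operator of degree two.
\end{lemma}

\begin{proof}
Complete $\theta$ to a triangle $L\to k\to D\to L[1]$ and put $NX=X\otimes D$. This gives (i), and the compatibility with $[1]$ is clear. It remains to show that $L\otimes\theta$ is a non-zero scalar multiple of $\theta\otimes L$.

The dual map $\theta^{*}\colon k\to L^{*}$ can be written in two ways:
$$(\theta\otimes L^{*})\circ\coev_{L}=\theta^{*}=(L^{*}\otimes\theta^{**})\circ\coev_{L^{*}}.$$
Both coevaluations are invertible in $\T$, and $\theta^{**}$ is isomorphic to $\theta$. So the maps $\theta\otimes L^{*}$ and $L^{*}\otimes\theta$ are isomorphic. Tensoring with $L$ on both sides, we see that $L\otimes\theta$ and $\theta\otimes L$ agree up to automorphisms of $L\otimes L$ and $L$. These automorphisms are scalars.
\end{proof}

The next lemma is due to Auslander and Carlson \cite{AC} in the case of group algebras. We include the proof.

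\begin{lemma}
Let $Z\in\T$ be indecomposable. Then $Z\otimes h_{k}$ is a scalar multiple of $h_{Z}$, possibly zero.
\end{lemma}

\begin{proof}
Let $\varphi\colon Y\to Z$ satisfy $(Z\otimes h_{k})\varphi\neq0$. We have to show that $\varphi$ is a split epimorphism. By adjunction, $h_{k}\circ\ev_{Z}\circ(Z^{*}\otimes\varphi)\neq0$. So $\ev_{Z}\circ(Z^{*}\otimes\varphi)$ has a section $k\to Z^{*}\otimes Y$. This section is of the form $(Z^{*}\otimes g)\circ\coev_{Z^{*}}$ for a homomorphism $g\colon Z^{**}\to Y$. It follows that $\varphi g$, regarded as a linear endomorphism of the vector space $Z$, has trace $1$.

Write $\varphi g=eu^{-1}$ with $e\in\End_{H}(Z)$. Since $e$ commutes with the action of $u$, it cannot be nilpotent. So $e$ is invertible, and $\varphi$ is a split epimorphism.
\end{proof}

\begin{lemma}
Suppose that $k$ is a fork for the operator defined by $\theta\in(L,k)$. Then this fork is regular, and $B$ has infinite representation type.
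\end{lemma}

\begin{proof}
Let $\Theta$ be the stable Auslander--Reiten component of $k$, and let $C_{a},M_{a}$ be as in Lemma 3.1.

Claim: if $C_{1}$ and $C_{2}$ are both shifts of objects of $\Theta$, then $E(Z)$ is decomposable for every indecomposable $Z\in\T$.

The objects $Y$ with $Z\otimes Y=0$ in $\T$ are closed under shifts, extensions and summands. So with an indecomposable object they include its whole component. They do not include $k$, and the summands of $M_{1}$ and $M_{2}$ lie in $\Theta$. Hence $Z\otimes M_{a}\neq0$ and $Z\otimes C_{a}\neq0$ for $a=1,2$. By Lemma 5.2 the triangle
$$\tau Z\longrightarrow(Z\otimes M_{1})\oplus(Z\otimes M_{2})\longrightarrow Z\xrightarrow{Z\otimes h_{k}}\tau Z[1]$$
is either almost split or split. Suppose that it splits. Then its middle term has two indecomposable summands, so both $Z\otimes M_{a}$ are indecomposable. One of the maps $Z\otimes M_{a}\to Z$ is a split epimorphism, hence invertible, and then $Z\otimes C_{a}=0$. This is impossible, and the claim follows.

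If the fork is not regular, Proposition 3.4(2) shows that $C_{1}\in\Theta$, that $C_{2}$ is a shift of $C_{1}$, and that $E(C_{1})\cong k$. This contradicts the claim.

If $B$ has finite representation type, then $\Theta$ is the whole stable Auslander--Reiten quiver of $B$, and its tree class is a Dynkin diagram \cite{Ri}. So $C_{1},C_{2}\in\Theta$. An object $Z$ lying over an end vertex of the diagram has $E(Z)$ indecomposable or zero. This contradicts the claim as well.
\end{proof}

\begin{theorem}
Let $H$ be a non-semisimple Hopf algebra whose squared antipode is inner. The following are equivalent.

\emph{(1)} The principal block $B$ is special biserial and of infinite representation type.

\emph{(2)} The heart of the projective cover of the trivial module is decomposable.

\emph{(3)} There is a non-zero class $\theta\in\Ext^{2}_{H}(\chi,k)$ such that $L_{\theta}$ is decomposable.

\noindent If these conditions hold, then $B$ is tame. If moreover $H$ is unimodular, then $B$ is a Brauer graph algebra.
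\end{theorem}

\begin{proof}
By (2.2) the heart in (2) is a shift of $E(k)$. So (2) says that $E(k)$ is decomposable. Condition (3) says that $k$ is a fork for one of the operators of Lemma 5.1.

``(2)$\Longrightarrow$(3)''\; Write the almost split triangle of $k$ as
$$L\xrightarrow{(\alpha_{1},\alpha_{2})^{t}}M_{1}\oplus M_{2}\xrightarrow{(\beta_{1},\beta_{2})}k\longrightarrow L[1]$$
with $M_{1},M_{2}\neq0$, and put $\theta=\beta_{1}\alpha_{1}$. The maps $\alpha_{1},\alpha_{2}$ are irreducible, so they are neither zero nor invertible. If $\theta=0$, then $(\alpha_{1},0)^{t}$ factors through $(\alpha_{1},\alpha_{2})^{t}$. This is impossible because $L$ is a brick. By Lemma 2.1(2), the cone $L_{\theta}[1]$ of $\theta$ is the direct sum of two non-zero objects.

``(3)$\Longrightarrow$(1)''\; By Lemma 5.3 the fork $k$ is regular and $B$ has infinite type. Now apply Theorem 4.6 to $B$.

``(1)$\Longrightarrow$(2)''\; By \cite[Section 2]{ES}, each stable component of a representation-infinite self-injective special biserial algebra is a tube or has the form $\mathbb{Z}\widetilde{A}_{p,q}$ or $\mathbb{Z}A_{\infty}^{\infty}$, and not all of them are tubes. If $E(k)$ is not decomposable, then $k$ lies in a tube. So $L^{\otimes n}\cong k$ in $\T$ for some $n\geq1$, and $\tau^{n}X\cong X$ for all $X$. This is a contradiction.

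Finally, a unimodular Hopf algebra with inner squared antipode is symmetric \cite{OS}, and the remaining assertions follow from the facts recalled in Section 2.
\end{proof}

The conclusion extends to other blocks.

\begin{corollary}
Assume that the conditions of Theorem 5.4 hold. Let $S$ be a simple module such that $k$ is a direct summand of $S^{*}\otimes S$. Then the block of $S$ is special biserial. In particular, if the radical of $H$ is a Hopf ideal, then $H$ itself is special biserial and tame.
\end{corollary}

\begin{proof}
The functor $S\otimes-$ is faithful on $\T$, because the identity functor is a summand of $S^{*}\otimes S\otimes-$. Take $\theta$ as in (3). Then $NS=(S\otimes C_{1})\oplus(S\otimes C_{2})$ is decomposable and $\theta_{S}\circ\tau\theta_{S}\neq0$. So $S$ is a regular fork, and Theorem 4.6 applies. If the radical is a Hopf ideal, then $S^{*}\otimes S$ is semisimple for every simple module $S$, and so has $k$ as a summand.
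\end{proof}

In particular the last assertion applies to basic Hopf algebras with inner squared antipode, graded or not, in every characteristic.

Next we give a criterion that can be read off from the cohomology ring. We say that $H$ has \emph{finitely generated cohomology} if $H^{*}(H,k)$ is a finitely generated algebra over which all $\Ext^{*}_{H}(X,X)$ are finitely generated modules.

\begin{corollary}
Let $H$ be a unimodular Hopf algebra with inner squared antipode and finitely generated cohomology. If the zero locus of some $\theta\in H^{2}(H,k)$ in $\operatorname{Proj}H^{\mathrm{ev}}(H,k)$ is disconnected, then the principal block of $H$ is a tame Brauer graph algebra.
\end{corollary}

\begin{proof}
Here $\chi=k$. By \cite{BPW}, the projective support variety of an indecomposable module is connected, and for $\theta\neq0$ the support variety of $L_{\theta}$ is the zero locus of $\theta$. The first fact, applied to $k$, shows that $\theta\neq0$. The two together show that $L_{\theta}$ is decomposable.
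\end{proof}

We illustrate the results by some known cases, which now have a common proof.

\begin{example}
\textbf{(Quantum and restricted $\mathfrak{sl}_{2}$)} Let $H$ be $\mathbf{u}_{q}(\mathfrak{sl}_{2})$ in characteristic $0$, with $q$ of odd order at least $3$, or the restricted enveloping algebra of $\mathfrak{sl}_{2}$ in odd characteristic. Its cohomology ring is the coordinate ring of the nilpotent cone, with the linear functions in degree two \cite{GK}\cite{FP}. The projective variety is a smooth conic, and a general line meets it in two points. So Corollary 5.6 applies.
\end{example}

\begin{example}
\textbf{(Dihedral Sylow subgroups)} Let $k$ have characteristic $2$ and let $G$ be a finite group with dihedral Sylow $2$-subgroups. Condition (2) holds by \cite{We}, so the principal block of $kG$ is a Brauer graph algebra. Erdmann's list \cite{Er} also contains deformations of such algebras, with an extra scalar in the socle, and these were excluded for blocks with two simple modules by Eisele \cite{Ei} using lifts to characteristic $0$. For principal blocks, Theorem 5.4 gives the special biserial presentation without any lifting.
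\end{example}

\begin{example}
\textbf{(Graded basic Hopf algebras)} Consider a connected Hopf algebra from the classification in \cite{HL}, with weight sequence $(g,h)$ in the group $G$. The heart of each indecomposable projective module is the sum of two uniserial modules, given by the alternating words in the generators $X$ and $Y$. The squared antipode fixes the vertices and changes the sign of $X$ and $Y$. It is therefore inner whenever $G$ has a character with value $-1$ at $g$ and $h$. This includes all the algebras with $g=h$, and the tensor square of Sweedler's algebra.
\end{example}

\begin{remark}
\emph{(1)} Condition \emph{(2)} of Theorem 5.4 cannot be replaced by tameness. Semidihedral and generalized quaternion groups in characteristic $2$ have tame group algebras with indecomposable heart.

\emph{(2)} It is essential that the heart belongs to the trivial module. In characteristic $0$, let $\Gamma\subset SL(V)$ be a non-cyclic finite group, where $\dim V=2$, and let $H=\Lambda(V)\rtimes k\Gamma$. The heart of the projective cover of a simple module $S$ is $V\otimes S$. It is simple for $S=k$. At a branch vertex of the McKay graph it has at least three summands, so the principal block is not special biserial.

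\emph{(3)} Two questions are left open. We do not know whether the conditions of Theorem 5.4 force all blocks of $H$ to be special biserial. We also do not know what replaces the theorem when the squared antipode is not inner. In that case the tensor product gives a natural transformation from $\tau$ to a double dual functor rather than to the identity, and Lemma 4.2 is no longer available in its present form.
\end{remark}

\end{document}
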